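\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}\nc{\BO}{\mathbb O}
\nc{\BR}{\mathbb R}\nc{\BZ}{\mathbb Z}
\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\CK}{\mathcal K}
\nc{\fa}{\mathfrak a}\nc{\fb}{\mathfrak b}\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}\nc{\fl}{\mathfrak l}\nc{\fm}{\mathfrak m}
\nc{\fn}{\mathfrak n}\nc{\fp}{\mathfrak p}
\nc{\fsl}{\mathfrak{sl}}\nc{\fsp}{\mathfrak{sp}}
\nc{\GL}{\operatorname{GL}}\nc{\Sp}{\operatorname{Sp}}
\nc{\Sym}{\operatorname{Sym}}\nc{\rk}{\operatorname{rk}}
\nc{\ad}{\operatorname{ad}}\nc{\ol}{\overline}\nc{\eps}{\varepsilon}

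\begin{document}

\title{Borel orbits with linear closure in nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nilpotent orbit of a graded reductive Lie algebra contains a Borel orbit of the least possible dimension whose closure is a vector space. For the trivial grading, our construction proves a conjecture of Panyushev and Yakimova, and gives a case-free proof of Sommers' formula for the minimal dimension of an ad-nilpotent ideal. We also answer a question of Panyushev and Yakimova in the negative: the largest vector subspaces of a nilpotent orbit closure may all miss the orbit itself.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Borel stable subspaces of minimal dimension}
We work over $\BC$. For a linear algebraic group $H$, let $b(H)$ be the dimension of its Borel subgroups. Let $G$ be a connected reductive group with a Borel subgroup $B$, and let $\BO=Gv$ be an orbit in a finite dimensional $G$-module. Stabilizers in $B$ are solvable, so every $B$-orbit in $\BO$ has dimension at least
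\[b(\BO):=b(G)-b(G_v).\]
The same bound then holds for any $B$-stable vector subspace meeting $\BO$. We call a vector subspace $U$ a {\em core} of $\BO$ if it is stable under some Borel subgroup, meets $\BO$, and has dimension $b(\BO)$. Equivalently, $U$ is the closure of a Borel orbit of dimension $b(\BO)$ in $\BO$. For instance, the upper triangular matrices form a core of the $\GL(n)\times\GL(n)$-orbit of invertible matrices.

For a nilpotent adjoint orbit, a core is an ad-nilpotent ideal of a Borel subalgebra. E.~Sommers~\cite[Conjecture 5.4]{s} conjectured that it always exists. This is known type by type, from the work of N.~Kawanaka~\cite{ka} in the exceptional types and of C.~Fang~\cite{f} in the classical ones. D.~Panyushev and O.~Yakimova~\cite[\S4]{py} asked for a conceptual proof. They also proposed a more precise statement~\cite[Conjecture 4.3]{py}, and announced a proof of it for $\fsl(n)$. Their conjecture is part (a) of the theorem below for the trivial grading.

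Let $\fg=\bigoplus_i\fg_i$ be the $\BZ/m\BZ$-grading (resp.\ $\BZ$-grading) defined by an action of $\mu_m$ (resp.\ $\BG_m$) on $G$ by automorphisms. Let $G_0$ be the neutral component of the fixed point group. Thus $G_0\circlearrowright\fg_1$ is the adjoint representation if $m=1$, and the isotropy representation of a symmetric space if $m=2$. A nonzero nilpotent $e\in\fg_1$ belongs to an $\fsl(2)$-triple $(e,h,f)$ with $h\in\fg_0$, $f\in\fg_{-1}$, see~\cite{v2}. We write $\fg_i(j)$ for the $j$-eigenspace of $\ad h$ in $\fg_i$, and $L\subset G_0$ for the centralizer of $h$.

\begin{thm}
\label{main}
Let $\BO=G_0e$. There are a Borel subgroup $B_L\subset L$ and a vector subspace $U\subset\fg_1(2)$ with the following properties.

\textup{(a)} $U$ is the closure of a $B_L$-orbit of minimal dimension in $\BO\cap\fg_1(2)$.

\textup{(b)} $U\oplus\fg_1(\geq3)$ is a core of $\BO$. In particular, the minimal dimension of a subspace of $\fg_1$ that meets $\BO$ and is stable under a Borel subgroup of $G_0$ equals $b(G_0)-b(G_{0,e})$.
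\end{thm}

For $m=1$ the last assertion is Sommers' formula, and there only the proof is new. The explicit constructions of~\cite{ka,f} also start from the eigenspaces of $\ad h$. We do not use them, and we have not examined which cases of (a) can be extracted from them.

\subsection{Modules with finitely many orbits}
Theorem~\ref{main} is deduced from a statement in which no ambient Lie algebra appears.

\begin{thm}
\label{module}
Let a connected reductive group $L$ act linearly on a vector space $E$ with finitely many orbits. If the stabilizers of the points of the open orbit $\Omega\subset E$ are reductive, then $\Omega$ has a core.
\end{thm}

The essential case is that of finite stabilizers. Here the theorem provides a subspace $U\subset E$, stable under a Borel subgroup $B_L$, such that $L\times_{B_L}U\to E$ is surjective and generically finite. So a general vector of $E$ determines a finite set of flags, as a binary cubic determines its roots. Three familiar instances, coming from distinguished nilpotent orbits, are shown in Table~\ref{tab}. In general the fibers of such maps are the varieties studied by C.~De Concini, G.~Lusztig and C.~Procesi~\cite{dlp}.

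\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
orbit & module $E$ & a flag is given by & flags\\
\hline
$\operatorname{G}_2(a_1)$ & $\Sym^3\BC^2$ & a root of the cubic & $3$\\
$(4,2)$ in $\fsp(6)$ & $\BC^2\oplus\Sym^2\BC^2$ & a root of the quadric & $2$\\
$\operatorname{F}_4(a_3)$ & $\BC^2\otimes\Sym^2\BC^3$ & an ordered pair of base & $12$\\
 & & points of the pencil of conics & \\
\hline
\end{tabular}
\caption{Finite sets of flags attached to cores}
\label{tab}
\end{table}

Our proof is a variation on the optimal cocharacters of G.~Kempf~\cite{ke} and W.~Hesselink~\cite{h}. They take the {\em shortest} cocharacter for which all the weights of a given vector are at least $1$. The leading term of the vector is then semistable for a Levi subgroup, see~\cite{rr}. We take the {\em longest} cocharacter of determinant one for which all the weights are at least $-1$. Now the leading term turns out to have a finite stabilizer. This forces the variety of the corresponding partial flags to be finite, and allows an induction.

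Here is an application. Let $G$ be semisimple and simply connected, with flag variety $\CB$, and let $(e,h,f)$ be an $\fsl(2)$-triple in $\fg$. Let $s=s_0q^{h/2}$, where $q>1$ and $s_0$ is an element of finite order centralizing the triple. We denote by $\CB_e$ the Springer fiber, and by $Z(s,e)$ the common centralizer of $s$ and $e$ in $G$.

\begin{cor}
\label{springer}
\textup{(a)} Some connected component of $\CB^s$ meets $\CB_e$ in a single $Z(s,e)$-orbit.

\textup{(b)} If $Z(s,e)$ is finite, then $\CB_e^s$ has an isolated point. In this case the square integrable module over the affine Hecke algebra attached in~\cite{kl} to $(s,e)$ and the trivial character of $Z(s,e)$ has a weight of multiplicity one.
\end{cor}

\subsection{Subspaces of maximal dimension}
For a nilpotent adjoint orbit $\BO$, let $d_\BO$ be the maximal dimension of a vector subspace of $\ol\BO$. Let $\bar d_\BO$ be the same maximum taken over the subspaces of $\ol\BO$ that meet $\BO$. Both numbers equal $\frac12\dim\BO$ for Richardson orbits~\cite[\S2]{py}; for $\fsl(n)$ this goes back to M.~Gerstenhaber~\cite{g}. It is asked in~\cite[\S2]{py} whether $\bar d_\BO=d_\BO$ always holds. The answer is no.

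\begin{thm}
\label{max}
Let $n\geq24$, and let $\BO\subset\fsp(2n)$ be the nilpotent orbit of Jordan type $(3^2,2^{n-4},1^2)$. Then $\bar d_\BO<d_\BO=\binom{n+1}2$.
\end{thm}

We have not tried to optimize the bound on $n$. The value of $d_\BO$ for an arbitrary orbit, and the conjecture of~\cite[\S3]{py} on the largest ideals of induced orbits, are not settled here.

\section{Generalities}

\subsection{Cocharacters}
Cocharacters are allowed to be rational. For a cocharacter $\xi$ of a connected reductive group $G$ and a $G$-module $V$, we write $V_{\xi=c}$, $V_{\xi\geq c}$, $V_{\xi>c}$ for the corresponding sums of weight spaces. All the subspaces $V_{\xi\geq c}$, $V_{\xi>c}$ are stable under the parabolic subgroup with Lie algebra $\fg_{\xi\geq0}$, and hence under a Borel subgroup. The centralizer $Z_G(\xi)$ is connected and reductive.

We use the following part of the Hilbert--Mumford criterion~\cite[Theorem 2.1]{mfk}:
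\begin{equation}
\label{hm}
\text{if $v\notin V_{\eta\geq0}$ for all cocharacters $\eta\ne0$ of $G$, then $G_v$ is finite.}
\end{equation}
The next lemma is a standard argument of Richardson and Vinberg, cf.~\cite{v1}.

\begin{lem}
\label{tangent}
Let $H\subset G$ be a closed connected subgroup, and let $V'\subset V$ be an $H$-stable subspace meeting only finitely many $G$-orbits. Suppose that $\fg v\cap V'=\fh v$ for all $v\in V'$. Then $H$ has finitely many orbits in $V'$.

In particular, if $G$ has finitely many orbits in $V$, then $Z_G(\xi)$ has finitely many orbits in each $V_{\xi=c}$.
\end{lem}

\begin{proof}
Let $Y$ be an irreducible component of the intersection of $V'$ with a $G$-orbit. It is $H$-stable. For $v\in Y$ we have $T_vY\subset\fg v\cap V'=\fh v$, so $Hv$ is open in $Y$. Hence $Y$ is a single $H$-orbit. In the last assertion the hypothesis on tangent spaces follows by comparing the $\xi$-weights.
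\end{proof}

\subsection{Cores}

\begin{lem}
\label{core}
Let $U$ be a $B$-stable core of an orbit $\BO=Gv$. Then $U\cap\BO$ is a single $B$-orbit, dense in $U$ and of minimal dimension in $\BO$. The variety $\{gB\in G/B\mid g^{-1}v\in U\}$ is a single $G_v$-orbit.
\end{lem}

\begin{proof}
A $B$-orbit in $U\cap\BO$ has dimension at least $b(\BO)=\dim U$. So it is open in $U$, and there is only one such orbit. Thus the elements $g$ with $g^{-1}v\in U$ form one double coset in $G_v\backslash G/B$.
\end{proof}

\begin{rem}
One cannot find a core just by shrinking an ideal for as long as it meets the orbit, cf.~\cite[Example 3.2]{py}. Let $I\subset\fsl(7)$ be the ideal of the upper triangular Borel subalgebra generated by the matrix units $E_{13},E_{34},E_{47}$. Its nonzero rows have $5,4,4,1$ entries, so $\dim I=14$. For a general $y\in I$ the ranks of $y,y^2,y^3,y^4$ are $4,2,1,0$, so its orbit $\BO$ has Jordan type $(4,2,1)$. Since $y^3=y_{13}y_{34}y_{47}E_{17}$, no smaller ideal meets $\BO$. However, the centralizer of $y$ in $\GL(7)$ is solvable of dimension $15$, and $b(\BO)=28-15=13$.
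\end{rem}

\section{Finite stabilizers}

\subsection{Setup}
We say that a nonzero module $E$ over a connected reductive group $L$ is {\em balanced} if
\begin{enumerate}
\item[(i)] $L$ has finitely many orbits in $E$;
\item[(ii)] $\dim L=\dim E$;
\item[(iii)] there is a central cocharacter $z$ of $L$ with $E=E_{z=1}$.
\end{enumerate}
The open orbit $\Omega\subset E$ then consists of all the points with finite stabilizer, and $b(\Omega)=b(L)$.

\begin{prop}
\label{finite}
If $E$ is balanced, then there is a cocharacter $x$ of $L$ such that $E_{x=0}=0$ and $E_{x>0}$ is a core of $\Omega$.
\end{prop}

We prove this in~\S\S\ref{longest}--\ref{induction} by induction on $\dim L$. If $\dim L=1$, we take $x=z$. From now on $\dim L>1$.

\subsection{The longest cocharacter}
\label{longest}
Let $\chi$ be the character $\det_E$ of $L$, and let $K$ be the neutral component of its kernel. Let $Z\subset L$ be the one-dimensional central torus defined by $z$. Since $\langle\chi,z\rangle=\dim E\ne0$, the reductive group $K$ has dimension $\dim L-1>0$, and $L=KZ$.

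\begin{lem}
\label{stable}
If $v\in\Omega$ and $v\in E_{\eta\geq0}$ for a cocharacter $\eta$ of $K$, then $\eta=0$.
\end{lem}

\begin{proof}
Fix bases of $\fl$ and $E$, and let $\delta(v)$ be the determinant of the map $\fl\to E$, $y\mapsto yv$. Then $\Omega=\{\delta\ne0\}$. The adjoint representation of $L$ has determinant one, so $\delta(gv)=\chi(g)\delta(v)$, and $\delta$ is $K$-invariant. We may assume that $\eta$ is integral. The limit $v_0=\lim_{t\to0}\eta(t)v$ exists, and $\delta(v_0)=\delta(v)\ne0$. Hence $v_0$ has a finite stabilizer. But $v_0$ is fixed by $\eta$.
\end{proof}

We fix a maximal torus $T\subset K$ and a rational, positive definite, Weyl group invariant scalar product on $X_*(T)\otimes\BR$. For $v\in\Omega$ let $\operatorname{supp}v$ be the set of $T$-weights occurring in $v$, and put
\[C_v=\{\xi\in X_*(T)\otimes\BR\mid\langle\beta,\xi\rangle\geq-1\ \text{for all}\ \beta\in\operatorname{supp}v\}.\]
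This is a rational convex polyhedron with $0$ in its interior. Its recession cone is rational, and has no nonzero rational points by Lemma~\ref{stable}. So $C_v$ is bounded. There are only finitely many possible supports, and hence
\[C=\bigcup_{v\in\Omega}C_v\]
is a finite union of rational polytopes. {\em We choose $\xi\in C$ of maximal length.} It is nonzero. It is a vertex of some $C_v$, and so it is rational.

Let $M=Z_K(\xi)$, and let $Q=MN\subset K$ be the parabolic subgroup of $\xi$, with unipotent radical $N$. We set
\[F=E_{\xi\geq-1},\qquad E'=E_{\xi=-1},\]
and we denote by $\pi\colon F\to E'$ the projection along $E_{\xi>-1}$. The subspace $F$ is $Q$-stable and meets $\Omega$. The map $\pi$ is $M$-equivariant and $N$-invariant. We call $\pi(v)$ the {\em leading term} of $v$.

\subsection{Leading terms}

\begin{lem}
\label{leading}
For every $v\in F\cap\Omega$ the stabilizer of $\pi(v)$ in $M$ is finite.
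\end{lem}

\begin{proof}
The linear form $(\xi,\cdot)$ is rational and invariant under the Weyl group of $M$. Hence a positive multiple of it is the restriction to $T$ of a character $\theta$ of $M$. We claim that for any cocharacter $\eta\ne0$ of $M$,
\begin{equation}
\label{negative}
\pi(v)\in E'_{\eta\geq0}\quad\Longrightarrow\quad\langle\theta,\eta\rangle<0.
\end{equation}
The set $F\cap\Omega$ is $M$-stable. So we may conjugate the pair $(v,\eta)$ by an element of $M$, and assume that $\eta$ is a cocharacter of $T$. For each $\beta\in\operatorname{supp}v$, either $\langle\beta,\xi\rangle>-1$, or else $\langle\beta,\xi\rangle=-1$ and $\langle\beta,\eta\rangle\geq0$. Therefore $\xi+\eps\eta\in C_v\subset C$ for small $\eps>0$. By the choice of $\xi$ we get $2\eps(\xi,\eta)+\eps^2(\eta,\eta)\leq0$. Thus $(\xi,\eta)<0$, which is~\eqref{negative}.

By~\eqref{negative}, the criterion~\eqref{hm} applies to $\pi(v)$ and the neutral component of $\operatorname{Ker}\theta$. So the restriction of $\theta$ to the stabilizer $M_{\pi(v)}$ has a finite kernel. If this stabilizer were infinite, its neutral component would be a one-dimensional torus. For a nonzero cocharacter $\eta$ of this torus, \eqref{negative} would apply both to $\eta$ and to $-\eta$, a contradiction.
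\end{proof}

\begin{cor}
\label{again}
The $M$-module $E'$ is balanced, and $\pi(F\cap\Omega)$ is its open orbit $\Omega'$.
\end{cor}

\begin{proof}
Condition (iii) holds with the cocharacter $-\xi$. In particular, all the $M$-orbits in $E'$ are stable under dilations, so they are also the orbits of $Z_L(\xi)=MZ$. Their number is finite by Lemma~\ref{tangent}. Hence $\dim E'\leq\dim M$. By Lemma~\ref{leading}, the nonempty set $\pi(F\cap\Omega)$ is a union of $M$-orbits of dimension $\dim M$. So $\dim E'=\dim M$, and this set is the open orbit.
\end{proof}

The next lemma depends on the fact that {\em all} the points of $F\cap\Omega$, and not only the general ones, have their leading terms in $\Omega'$.

\begin{lem}
\label{dimension}
We have $\dim F=\dim Q+1$.
\end{lem}

\begin{proof}
We fix $v\in\Omega$ and consider the projective variety
\[X=\{gQ\in K/Q\mid g^{-1}v\in F\}.\]
It is the fiber over $v$ of the map $K\times_QF\to E$. This map commutes with $K$ and with dilations, and its image meets $\Omega=KZv$. So all its fibers over $\Omega$ are nonempty and isomorphic to $X$. Since $K\times_QF$ is irreducible,
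\[\dim X=\dim K-\dim Q+\dim F-\dim E=\dim F-\dim Q-1.\]
We have to show that $X$ is finite.

Let $\widetilde X$ be the preimage of $X$ in $K/N$. It is a Zariski locally trivial principal $M$-bundle over $X$. By Corollary~\ref{again}, we have a morphism
\[\varphi\colon\widetilde X\to\Omega',\qquad gN\mapsto\pi(g^{-1}v).\]
It satisfies $\varphi(pm)=m^{-1}\varphi(p)$ for $m\in M$. We fix $v'\in\Omega'$ and put $Y=\varphi^{-1}(v')$. Let $\sigma$ be a section of $\widetilde X$ over an open subset $X_0\subset X$. The part of $Y$ lying over $X_0$ is
\[\{(p,m)\in X_0\times M\mid\varphi(\sigma(p))=mv'\}.\]
Its projection to $X_0$ is a base change of the orbit map $M\to\Omega'$, which is finite and surjective. Hence $Y\to X$ is finite and surjective, and $Y$ is complete. On the other hand, $Y$ is a closed subvariety of $K/N$, which is quasi-affine because $N$ is unipotent. It follows that $Y$ is finite, and so is $X$.
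\end{proof}

\subsection{Induction}
\label{induction}
Since $\dim M<\dim L$, Proposition~\ref{finite} holds for the balanced $M$-module $E'$. Let $x'$ be a cocharacter of $M$ that it provides. The cocharacters $z,\xi,x'$ commute. For a small rational $\eps>0$ we put
\[x=z+\xi+\eps x'.\]
Then $E_{x=0}=0$, and
\[E_{x>0}=E_{\xi>-1}\oplus E'_{x'>0}=\pi^{-1}(E'_{x'>0}).\]
This subspace meets $\Omega$, because $E'_{x'>0}$ meets $\Omega'=\pi(F\cap\Omega)$. By Lemma~\ref{dimension}, its dimension is
\[\dim F-\dim E'+b(M)=1+\dim N+b(M)=1+b(K)=b(L).\]
Proposition~\ref{finite} is proved. \hfill$\Box$

\section{Reductive stabilizers}

\subsection{Setup}
Theorem~\ref{module} will be used in the following more precise form.

\begin{prop}
\label{reductive}
In the situation of Theorem~\ref{module}, suppose that $E=E_{z=1}$ for a central cocharacter $z$ of $L$. Then there is a cocharacter $x$ of $L$ such that $E_{x=0}=0$ and $E_{x>0}$ is a core of $\Omega$.
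\end{prop}

\begin{proof}
We may assume $E\ne0$. We choose $v\in\Omega$ and a maximal torus $S\subset L_v$, and put $M=Z_L(S)$. There is an exact sequence of $S$-modules
\begin{equation}
\label{exact}
0\to\fl_v\to\fl\to E\to0.
\end{equation}
Since $L_v$ is reductive, $(\fl_v)^S$ is the Lie algebra of $S$. Taking the $S$-invariants in~\eqref{exact}, we see that $Mv$ is open in $E^S$, and that $\dim E^S=\dim M/S$. Let $\eta$ be a cocharacter of $S$ on which no nonzero $S$-weight of $\fl$ or of $E$ vanishes. Then $M=Z_L(\eta)$ and $E^S=E_{\eta=0}$. By Lemma~\ref{tangent}, $E^S$ is a balanced $M/S$-module.

We apply Proposition~\ref{finite} to this module, and lift the resulting cocharacter to a cocharacter $x'$ of $M$. Let $x=\eta+\eps x'$ for a small rational $\eps>0$. Then $E_{x=0}=0$, and
\[E_{x>0}=E_{\eta>0}\oplus(E^S)_{x'>0}.\]
The second summand meets $Mv\subset\Omega$. By~\eqref{exact},
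\begin{align*}
\dim E_{x>0}&=\dim\fl_{\eta>0}-\dim(\fl_v)_{\eta>0}+b(M)-\dim S\\
&=b(L)-b(L_v).\qedhere
\end{align*}
\end{proof}

To deduce Theorem~\ref{module}, we replace $L$ by $L\times\BG_m$, where $\BG_m$ acts by dilations. The open orbit does not change. The new stabilizer of $v\in\Omega$ is an extension of $\BG_m$ by $L_v$. So it is reductive, and the number $b(\Omega)$ does not change either. Thus both groups have the same cores, and Proposition~\ref{reductive} applies. \hfill$\Box$

\subsection{Graded Lie algebras}
\label{graded}
We prove Theorem~\ref{main}. We set
\[E=\fg_1(2),\qquad\fl=\fg_0(0),\qquad\fn=\fg_0(\geq1),\qquad\fp=\fl\oplus\fn.\]
By the representation theory of $\fsl(2)$, the map $\ad e\colon\fg_0(j)\to\fg_1(j+2)$ is surjective for $j\geq0$ and injective for $j<0$. Hence
\begin{equation}
\label{sl2}
[\fl,e]=E,\qquad[\fn,e]=\fg_1(\geq3),\qquad\fg_{0,e}=\fl_e\oplus\fn_e.
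\end{equation}
In particular, $\Omega=Le$ is open in $E$.

Let us check the hypotheses of Proposition~\ref{reductive}. The central cocharacter is $z=h/2$. The space $E$ consists of nilpotent elements, so it meets only finitely many $G$-orbits. For $y\in E$ we have $[\fg,y]\cap E=[\fl,y]$, by comparing both gradings. So $L$ has finitely many orbits in $E$ by Lemma~\ref{tangent}. Finally, the centralizer of the triple $(e,h,f)$ in $G$ is reductive, and it is stable under the group $\mu_m$ or $\BG_m$ defining the grading. The fixed points of this diagonalizable group in it form a reductive group with Lie algebra $\fl_e$. Thus $L_e$ is reductive.

Let $U\subset E$ be a core of $\Omega$, stable under a Borel subgroup $B_L\subset L$. For any $y\in\BO\cap E$ we have, by~\eqref{sl2},
\[\dim[\fp,y]\geq\dim\fp-\dim\fg_{0,y}=\dim\fp-\dim\fg_{0,e}=\dim\fg_1(\geq2).\]
Hence $[\fp,y]=\fg_1(\geq2)$, so that $[\fl,y]=E$ and $y\in\Omega$. Thus $\BO\cap E=\Omega$, and (a) follows from Lemma~\ref{core}.

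The subspace $U\oplus\fg_1(\geq3)$ meets $\BO$, and it is stable under the Borel subgroup $B_L\exp(\fn)$ of $G_0$. By~\eqref{sl2}, its dimension is
\[b(L)-b(L_e)+\dim\fn-\dim\fn_e=b(G_0)-b(G_{0,e}).\]
This is (b). \hfill$\Box$

\subsection{Springer fibers}
We prove Corollary~\ref{springer}. The groups $Z_G(s_0)$ and $L=Z_G(s)$ are connected by Steinberg's theorem, and $L$ is the centralizer of $h$ in $Z_G(s_0)$. We apply~\S\ref{graded} to $Z_G(s_0)$ with the trivial grading, so that $E=\fg^{s_0}(2)$. Let $x$ be given by Proposition~\ref{reductive}, and let $U=E_{x>0}$.

We choose a maximal torus of $L$ containing $x$. It contains $s$ and is maximal in $G$. Since $E_{x=0}=0$, we can move $x$ slightly inside this torus, without changing $U$, so that it becomes regular in $G$. Then $\fb=\fg_{x\geq0}$ is a point of $\CB^s$, and $\fb\cap E=U$. The connected component of $\CB^s$ through $\fb$ is $\CC=L\fb\simeq L/B_L$, where $B_L$ has Lie algebra $\fb\cap\fl$. Hence
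\[\CC\cap\CB_e=\{gB_L\in L/B_L\mid g^{-1}e\in U\}.\]
By Lemma~\ref{core}, this is a single orbit of $L_e=Z(s,e)$. We get (a) and the first assertion of (b).

For the second one we recall the construction of~\cite{kl}, see also~\cite[Chapter 8]{cg}. The module in question is $H_*(\CB_e^s)^{Z(s,e)}$. The lattice part of the affine Hecke algebra acts on $H_*(\CB_e^s)$ through the equivariant line bundles on $\CB$. On the summand $H_*(\CC\cap\CB_e)$ it has a single generalized weight, determined by the image of $s$ in the abstract Cartan group $B'/[B',B']$, $B'\in\CC$. Since $Z_G(s)$ is connected, distinct components of $\CB^s$ give distinct weights. For the component found in (a), the space $H_*(\CC\cap\CB_e)$ is a transitive permutation representation of $Z(s,e)$. Its invariants are one-dimensional. \hfill$\Box$

\section{$\Sp(2n)$}

\subsection{Setup}
Let $(W,\omega)$ be a symplectic vector space with a basis $w_1,\ldots,w_{2n}$ such that $\omega(w_i,w_j)\ne0$ exactly when $i+j=2n+1$. We identify $\fsp(W)$ with $\Sym^2W$: a product $ww'$ acts by
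\[u\mapsto\omega(w,u)w'+\omega(w',u)w.\]
Let $B$ be the upper triangular Borel subgroup. The nilradical of its Lie algebra is spanned by the monomials $w_iw_j$ with $i+j\leq2n$. By an {\em ideal} we mean a $B$-stable subspace of this nilradical. An ideal is spanned by monomials, and together with $w_iw_j$ it contains all $w_{i'}w_{j'}$ with $i'\leq i$, $j'\leq j$.

Let $\BO$ be as in Theorem~\ref{max}. Every $y\in\ol\BO$ satisfies
\begin{equation}
\label{ranks}
\rk y\leq n,\qquad\rk y^2\leq2,\qquad y^3=0.
\end{equation}
The ideal $\fa=\Sym^2\langle w_1,\ldots,w_n\rangle$ has dimension $\binom{n+1}2$. Its general element has Jordan type $(2^n)$, so $\fa\subset\ol\BO$. Since $y^2\ne0$ for $y\in\BO$, Theorem~\ref{max} is a consequence of the following

\begin{prop}
\label{square}
Let $n\geq24$, and let $V\subset\ol\BO$ be a vector subspace with $\dim V\geq\dim\fa$. Then $\dim V=\dim\fa$, and $y^2=0$ for all $y\in V$.
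\end{prop}

We treat the ideals in~\S\ref{ideals}, and arbitrary subspaces in~\S\ref{generic}.

\subsection{Ideals}
\label{ideals}

\begin{lem}
\label{count}
If $n\geq24$ and an ideal $I\subset\ol\BO$ is not contained in $\fa$, then $\dim I<\dim\fa$.
\end{lem}

\begin{proof}
Let $\gamma$ be the number of monomials lying in $I$ but not in $\fa$. Let $\ell$ be the number of monomials lying in $\fa$ but not in $I$. We must show $\ell>\gamma$. We have $w_1w_{n+1}\in I$, and we put
\[a=\max\{i\mid w_iw_{n+1}\in I\},\qquad k=\max\{i\mid w_1w_{n+i}\in I\}.\]
Then $1\leq a,k<n$ and $\gamma\leq ak$. We use the three conditions~\eqref{ranks} one at a time.

The element $\sum_{i=1}^{n+1}w_iw_{n+2-i}$ has rank $n+1$. Hence $w_{j+1}w_{n+1-j}\notin I$ for some $j$ with $0\leq j\leq n/2$. Since $w_aw_{n+1}\in I$, we have $j\geq a$. The ideal $I$ contains no monomial $w_pw_r$ with $j<p\leq r$ and $n-j<r\leq n$. There are $j(n-2j)+\binom{j+1}2$ such monomials.

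The element $w_1w_{n+k}+w_{n+1-k}^2$ acts, up to nonzero factors, by
\[w_{2n}\mapsto w_{n+k}\mapsto w_{n+1-k}\mapsto w_1,\]
so its cube is nonzero. Hence $w_{n+1-k}^2\notin I$, and $I$ contains no monomial $w_pw_r$ with $n-k<p\leq r\leq n-j$. These monomials were not counted above. Their number is $\binom{t+1}2$, where $t=\max(k-j,0)$. Thus
\begin{equation}
\label{loss}
\ell\geq j(n-2j)+\binom{j+1}2+\binom{t+1}2.
\end{equation}
We have $\gamma\leq jk\leq j^2+jt$. Also
\[\binom{t+1}2-jt+\binom j2=\frac{(t-j)(t-j+1)}2\geq0.\]
It follows that $\ell-\gamma\geq j(n-3j+1)$. This is positive if $j\leq n/3$.

Suppose now that $n/3<j\leq n/2$. Then~\eqref{loss} gives
\[\ell>j\Bigl(n-\frac{3j}2\Bigr)\geq\frac{n^2}8\geq3n.\]
The square of $w_1w_{n+2}+w_2w_{n+1}+w_3w_n+w_4w_{n-1}$ has image $\langle w_1,w_2,w_3,w_4\rangle$, so this element is not in $I$. But it would lie in $I$ if $k\geq2$ and $a\geq4$. Hence $k=1$ or $a\leq3$, and $\gamma\leq ak<3n<\ell$.
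\end{proof}

\subsection{The generic quadratic form}
\label{generic}
The following fact is well known.

\begin{lem}
\label{anisotropic}
The form $\sum_{1\leq i\leq j\leq n}t_{ij}u_iu_j$ is anisotropic over the field of rational functions $\BC(t_{ij})$.
\end{lem}

\begin{proof}
Suppose it has a nonzero isotropic vector $(u_i)$ with polynomial coordinates. For a pair $i<j$, we divide this vector by the largest possible power of $t_{ij}$ and then set $t_{ij}=0$. Doing so for all such pairs in turn, we get a nonzero polynomial solution of $\sum_it_{ii}u_i^2=0$. But the lexicographically leading monomials of the nonzero summands have pairwise distinct exponent vectors modulo $2$, so the largest one cannot cancel.
\end{proof}

We turn to Proposition~\ref{square}. As in~\cite{dkk} and~\cite[Theorem 2.2]{py}, we apply the Borel fixed point theorem to the closure of the $\Sp(W)$-orbit of $V$ in the Grassmannian. It contains a $B$-stable subspace of $\ol\BO$. This subspace consists of nilpotent elements, and so it is an ideal, see {\em loc.\ cit.} By Lemma~\ref{count}, it is $\fa$. In particular, $\dim V=\dim\fa$.

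To $y\in\fsp(W)$ we attach the quadratic form $q_y(u)=\omega(yu,u)$. Its radical is $\operatorname{Ker}y$. Let $W'=\langle w_{n+1},\ldots,w_{2n}\rangle$. The map $y\mapsto q_y|_{W'}$ identifies $\fa$ with the space of all quadratic forms on $W'$. This property of a subspace is open in the Grassmannian. So after replacing $V$ by a conjugate we may assume that it holds for $V$.

Let $\CK=\BC(V)$, and let $y\in V\otimes\CK$ be the generic point of $V$. It satisfies~\eqref{ranks}. By Lemma~\ref{anisotropic}, the restriction of $q_y$ to $W'\otimes\CK$ is anisotropic. Since $\dim\operatorname{Ker}y\geq n$, we get
\[W\otimes\CK=(W'\otimes\CK)\oplus\operatorname{Ker}y.\]
Hence every isotropic vector of $q_y$ lies in $\operatorname{Ker}y$. But for any $u\in W\otimes\CK$ we have
\[q_y(yu)=\omega(y^2u,yu)=-\omega(y^3u,u)=0.\]
So $yu\in\operatorname{Ker}y$ for all $u$, that is, $y^2=0$. The same identity then holds at every point of $V$. Proposition~\ref{square} and Theorem~\ref{max} follow. \hfill$\Box$

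\end{document}
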